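\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newcommand{\Cl}{\mathcal C}
\newcommand{\Jl}{\mathcal J}
\newcommand{\El}{\mathcal E}
\newcommand{\Z}{\mathbf Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\bla}{\bar\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\xr}{\xrightarrow}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\modl}{mod}
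\begin{document}
\title{Witt groups without octahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Cl$ be a triangulated category with duality, and let $\Jl$ be a thick subcategory stable under the duality. {\sc Balmer} connected the Witt groups of $\Jl$, $\Cl$ and $\Cl/\Jl$ by a long exact sequence. He assumed that $2$ is invertible and that $\Cl$ satisfies an enriched octahedral axiom. We show that Verdier's axioms suffice, and that no octahedral axiom is needed at all if idempotents split. In a Krull--Schmidt category, the Witt groups do not even depend on the triangulation. The hypothesis on $2$ can be weakened, but not omitted: the sequence fails for the derived category of $\Z/8$.
\end{abstract}

{\footnotesize\parskip0pt\tableofcontents}

\setcounter{section}{-1}
\section{Introduction}

\subsection{Balmer's localisation theorem}

\subsubsection{The sequence}

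Let $\Cl$ be a triangulated category with duality. {\sc Balmer} \cite{Ba00} attached to it groups $W^n(\Cl)$, where $n\in\Z$, consisting of symmetric spaces modulo neutral ones. They have period $4$ in $n$. If $\Cl$ is the bounded derived category of an exact category with duality in which $2$ is invertible, then $W^0(\Cl)$ is the classical Witt group \cite{Ba01}.

His main theorem provides, for a thick subcategory $\Jl\subseteq\Cl$ stable under the duality, an exact sequence
\[
\cdots\to W^{n-1}(\Cl/\Jl)\xr{\partial}W^n(\Jl)\to W^n(\Cl)\to W^n(\Cl/\Jl)\xr{\partial}W^{n+1}(\Jl)\to\cdots\;;
\tag{L}
\]
cf.\ \cite[Th.\ 6.2]{Ba00}, \cite[Th.\ 2.1]{BW02}. The Gersten--Witt spectral sequence of \cite{BW02}, for instance, is built from it.

\subsubsection{Two hypotheses}

The groups in (L) are defined in terms of distinguished triangles alone. The theorem asks for more.

First, $2$ has to be invertible in $\Cl$.

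Second, $\Cl$ has to satisfy the {\it enriched octahedral axiom} proposed in \cite[1.1.13]{BBD82}, which requires two further triangles in an octahedron to be distinguished. This axiom holds in derived categories. It also follows from the higher triangulations of \cite[\S3.4]{Ku07}. It is not among the axioms of {\sc Verdier}, and it is a standing assumption in later work on triangular Witt groups, such as \cite[\S2]{Wo05} and \cite{SW18}.

So there is the question whether (L) is a theorem about triangulated categories. We may go further and ask whether it is a theorem about {\it Puppe triangulated categories}, for which the octahedral axiom is dropped altogether. These form a strictly larger class, as {\sc Chen, Ivanov, Liu, Lu, Sosnilo} and {\sc Zhang} have shown \cite{CIL26}.

\subsection{Results}

A {\it half-unit} is a natural endomorphism $\la$ of the identity functor, compatible with the shift, whose dual is $1-\la$. If $2$ is invertible, then $\la=1/2$ is a half-unit. For hermitian forms over $\mathbf F_4$, a primitive third root of unity is one.

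{\bf Theorem A} (Theorem \ref{ThLoc}). {\it Let $\Cl$ be a Puppe triangulated category with duality and with a half-unit. Suppose that $\Cl$ satisfies Verdier's octahedral axiom, or that idempotents split in $\Cl$. Then {\rm(L)} is defined and exact for every thick subcategory $\Jl$ stable under the duality.}

Thus the enriched axiom can be deleted from Balmer's theorem. The second alternative covers categories without octahedra. For if $\mathcal T$ is one of the examples of \cite{CIL26}, taken in characteristic $\ne2$, then idempotents split in $\mathcal T\times\mathcal T^\circ$, and interchanging the factors is a duality.

{\bf Theorem B} (Theorem \ref{ThKS}). {\it Let $\Cl$ be a Krull--Schmidt Puppe triangulated category with duality and with a half-unit. A symmetric space is neutral if and only if it has a Lagrangian subobject in the Freyd category of $\Cl$. In particular, the Witt groups do not depend on the class of distinguished triangles.}

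This applies to the bounded derived category of a smooth projective variety in characteristic $\ne 2$.

{\bf Theorem C} (Proposition \ref{PropZ8}). {\it Let $\Cl=\mathrm D^{\mathrm b}(\modl\Z/8)$, with the usual duality, and let $\Jl$ consist of the perfect complexes. The sequence of Witt groups of skew-symmetric spaces $W(\Jl)\to W(\Cl)\to W(\Cl/\Jl)$ is not exact.}

So without a half-unit, no choice of $\partial$ makes (L) exact in general.

\subsection{How octahedra are avoided}

A triangle on a morphism $f$ that is exact in the Freyd category determines an extension of $T\Ker f$ by $\Coker f$. Following {\sc Heller} \cite[\S16]{He68}, we regard the triangulation as a natural choice of such an extension class $\theta_f$; cf.\ also \cite[\S0.1]{Ku07}. The class of any other exact triangle on $f$ is of the form $(1+N)\theta_f$.

The mapping cone of a morphism of distinguished triangles is exact, but need not be distinguished. For such a cone, however, $N^2$ vanishes in the stable category. If moreover the cone is self-dual, then $1+\la N$ is a stable isometry from $\theta_f$ to $(1+N)\theta_f$. Hence the form on the cone and the form on the distinguished triangle agree up to hyperbolic summands; cf.\ Proposition \ref{PropHyp}. Witt groups do not see the difference.

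\subsection{Some remarks}

Cones of symmetric morphisms, the definition of $\partial$ and the use of averaging and of nilpotent perturbations are due to {\sc Balmer} \cite{Ba00}. We repeat these arguments in \S\ref{SecSpaces} and Lemma \ref{LemLift}, since we need them under weaker hypotheses. Corollary \ref{CorNeutral} and Lemma \ref{LemSub} are counterparts of his results on Witt trivial spaces and on sublagrangians. Replacing $1/2$ by a half-unit is a classical device in the theory of hermitian forms.

Heller's description is applied to mapping cones in \cite{CIL26} and by {\sc D\'iaz Cabrera} and {\sc Muro} \cite{DM26}, in both cases in order to detect the octahedral axiom.

In the presence of a model, there are localisation sequences that need no hypothesis on $2$; see {\sc Ranicki} \cite{Ra81} and {\sc Calm\`es} et al.\ \cite{CDH20}. They use forms carrying higher homotopies. Proposition \ref{PropZ4} limits what can be expected of a theory that uses only the triangulated category.

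We leave open whether Theorem A holds if $\Cl$ has neither octahedra nor split idempotents. That hypothesis enters at a single point of the proof of Proposition \ref{PropHyp}.

\subsection{Notations and conventions}

\begin{itemize}\parskip0pt
\item[(i)] Categories are essentially small. The composite ``first $f$, then $g$'' is written $gf$.

\item[(ii)] A {\it Puppe triangulated category} is an additive category $\Cl$ with an automorphism $T$ and a class of distinguished triangles satisfying (TR\,1), (TR\,2) and (TR\,3) of \cite{Ve96}. It is {\it Verdier triangulated} if (TR\,4) holds as well. A triangle $X\xr fY\xr gZ\xr hTX$ is written $(f,g,h)$. If it is distinguished, we write $Z=\Cone f$.

\item[(iii)] We use the elementary consequences of (TR\,1--3); cf.\ \cite[\S\S1.1, 1.2]{Ne01}. The five lemma holds for distinguished triangles. Direct sums and summands of distinguished triangles are distinguished. Split monomorphisms have complements. A morphism is invertible if and only if its cone is zero.

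\item[(iv)] A full additive subcategory is {\it thick} if it is closed under isomorphisms, $T^{\pm1}$, cones and summands.

\item[(v)] The {\it Freyd category} $\hat\Cl$ is abelian and contains $\Cl$ as a full subcategory. Objects of $\Cl$ are projective and injective in $\hat\Cl$. Every object of $\hat\Cl$ is the image of a morphism of $\Cl$. A sequence in $\Cl$ is exact in $\hat\Cl$ if and only if all $\Hom(X,-)$, where $X\in\Cl$, turn it into an exact sequence. See \cite[Th.\ 3.1]{Fr66}, \cite[\S A.6.3]{Ku07}. Shifts, dualities and natural endomorphisms of the identity extend to $\hat\Cl$. Kernels, cokernels, images, subobjects and $\Ext^1$ are taken in $\hat\Cl$.

\item[(vi)] For morphisms in $\hat\Cl$, we write $x\equiv y$ if $x-y$ factors over an object of $\Cl$. The pushout of an extension class $e$ along $x$ is written $xe$, its pullback along $y$ is written $ey$.
\end{itemize}

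\section{Puppe triangulated categories}

Let $\Cl$ be a Puppe triangulated category.

\subsection{Exact triangles}

A triangle $(f,g,h)$ is called {\it exact} if the sequence $\dots,T^{-1}h,f,g,h,Tf,\dots$ is exact in $\hat\Cl$. Distinguished triangles are exact. The {\it class} of an exact triangle is the element of $\Ext^1(T\Ker f,\Coker f)$ represented by
\[
0\to\Coker f\to Z\to T\Ker f\to0\;.
\]
Any two distinguished triangles on $f$ have the same class, by (TR\,3). We denote it by $\theta_f$. This is Heller's datum.

Suppose given a morphism between exact triangles with first morphisms $f_1$, $f_2$ and classes $e_1$, $e_2$. Let $x$ and $y$ be the morphisms it induces on the cokernels and on the shifted kernels of $f_1$, $f_2$. Then
\begin{equation}\label{EqNat}
xe_1=e_2\,y\qquad\text{and}\qquad x\theta_{f_1}=\theta_{f_2}y\;.
\end{equation}
The first equation holds since we have a morphism of short exact sequences. The second is a particular case of the first, by (TR\,3).

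\begin{Lemma}\label{LemShift}
For $M\in\hat\Cl$, the map $\Hom(\Coker f,M)\to\Ext^1(T\Ker f,M)$, $x\mapsto x\theta_f$, is surjective. We have $x\theta_f=0$ if and only if $x\equiv0$.
\end{Lemma}

\begin{proof}
Use the long exact $\Ext$-sequence. The object $\Cone f$ is projective, and $x\equiv 0$ holds if and only if $x$ extends to $\Cone f$.
\end{proof}

\begin{Lemma}\label{LemExact}\leavevmode
\begin{itemize}
\item[\rm(1)] Let $(f,g,h)$ be an exact triangle with third object $Z$. A thick subcategory contains $Z$ if and only if it contains $\Cone f$.
\item[\rm(2)] Let $(1_X,b,c)$ be a morphism from an exact triangle $(f,g,h)$ on $X,Y,Z$ to an exact triangle $(f',g',h')$ on $X,Y',Z'$. Then the following triangle is exact.
\[
Y\xr{\binom bg}Y'\oplus Z\xr{(g'\;\;-c)}Z'\xr{(Tf)h'}TY
\]
\end{itemize}
\end{Lemma}

\begin{proof}
Ad (1). Both $Z$ and $C:=\Cone f$ are extensions of $T\Ker f$ by $\Coker f$. By injectivity, the identity of $\Coker f$ extends to $a:Z\to C$ and to $a':C\to Z$. Then $1-a'a$ factors over $Z\to T\Ker f$. By projectivity of $Z$, the latter morphism factors over $C$. So $Z$ is a summand of $C\oplus C$. Likewise, $C$ is a summand of $Z\oplus Z$.

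Ad (2). This is the Mayer--Vietoris sequence of a ladder of long exact sequences in $\hat\Cl$ in which every third rung is an identity.
\end{proof}

\subsection{Gluing two distinguished triangles}

For $i=1,2$, let $\Gamma_i=(f_i,g_i,h_i)$ be a distinguished triangle on $X_i,Y_i,Z_i$. A {\it gluing} of $\Gamma_2$ onto $\Gamma_1$ consists of morphisms $v:X_2\to Y_1$, $\mu:Y_2\to Z_1$ and $\nu:Z_2\to TX_1$ such that
\[
\text{(G1)}\;\; g_1v+\mu f_2=0\;,\qquad
\text{(G2)}\;\; h_1\mu+\nu g_2=0\;,\qquad
\text{(G3)}\;\; (Tf_1)\nu+(Tv)h_2=0\;.
\]
The {\it glued triangle} is
\[
(f,g,h):=\Big(\mat{f_1}v0{f_2},\ \mat{g_1}\mu0{g_2},\ \mat{h_1}\nu0{h_2}\Big)\;.
\]
As a complex, it is an extension of $\Gamma_2$ by $\Gamma_1$. Hence it is exact, and we have a short exact sequence
\[
0\to\Coker f_1\xr i\Coker f\xr p\Coker f_2\to0\;.
\]

\begin{Lemma}\label{LemGlue}\leavevmode
\begin{itemize}
\item[\rm(1)] Any two of $v$, $\mu$, $\nu$ that satisfy the equation in which both occur can be completed to a gluing.
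\item[\rm(2)] The class of a glued triangle is $(1+N)\theta_f$ for an endomorphism $N$ of $\Coker f$ such that $N^2\equiv0$.
\item[\rm(3)] If $\Cl$ is Verdier triangulated, we may choose $N$ such that $N^2=0$.
\end{itemize}
\end{Lemma}

\begin{proof}
Ad (1). The three equations say that $(T^{-1}\nu,v,\mu)$ is a morphism from the distinguished triangle $(-T^{-1}h_2,-f_2,-g_2)$ to $\Gamma_1$. Apply (TR\,2) and (TR\,3).

Ad (2). Let $e$ be the class. By Lemma \ref{LemShift}, we may write $e-\theta_f=N\theta_f$. Apply (\ref{EqNat}) to the inclusion of $\Gamma_1$ and to the projection onto $\Gamma_2$. With $i'$ and $p'$ denoting the induced morphisms on the shifted kernels, we get
\[
Ni\,\theta_{f_1}=(e-\theta_f)\,i'=i\theta_{f_1}-i\theta_{f_1}=0\;,\qquad
pN\theta_f=p\,(e-\theta_f)=\theta_{f_2}p'-\theta_{f_2}p'=0\;.
\]
So $Ni\equiv0$ and $pN\equiv0$. Morphisms from objects of $\Cl$ lift along $p$. Hence $N\equiv ix$ for some $x$, and $N^2\equiv Nix\equiv0$.

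Ad (3). The glued triangle is the mapping cone of the morphism considered in (1). By {\sc Neeman} \cite[Th.\ 1.8]{Ne91}, in a Verdier triangulated category the third component of a morphism of distinguished triangles can be altered so that the mapping cone becomes distinguished. So there is a gluing $(v,\mu_0,\nu)$ whose glued triangle $(f,g_0,h)$ is distinguished.

We have $(\mu-\mu_0)f_2=0$ and $h_1(\mu-\mu_0)=0$. So $\mu-\mu_0$ induces $x:\Coker f_2\to\Ker h_1=\Coker f_1$. The monomorphisms induced on $\Coker f$ by $g$ and $g_0$ are related by $\bar g=\bar g_0(1+ixp)$. Thus $(1+ixp)\,e=\theta_f$. Take $N:=-ixp$.
\end{proof}

\subsection{Quotients}

\begin{quote}\footnotesize
We check that Verdier's construction of the quotient \cite{Ve96} is available in our setting.
\end{quote}

Let $\Jl\subseteq\Cl$ be thick. Let $S$ be the class of morphisms whose cone is in $\Jl$. Let $\Cl/\Jl:=\Cl[S^{-1}]$. A triangle in $\Cl/\Jl$ is called distinguished if it is isomorphic to the image of a distinguished triangle.

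\begin{Lemma}\label{LemQuot}
The class $S$ admits a calculus of left and of right fractions, and $\Cl/\Jl$ is Puppe triangulated. An object vanishes in $\Cl/\Jl$ if and only if it is in $\Jl$. A morphism becomes invertible if and only if it is in $S$.
\end{Lemma}

\begin{proof}
We {\it claim} that $S$ is closed under composition. Let $s:X\to Y$ and $t:Y\to Z$ be in $S$. Let $x:Y\to U:=\Cone s$ be the second morphism of a distinguished triangle on $s$. Complete $(1_X,t)$ to a morphism between distinguished triangles on $s$ and on $ts$. Lemma \ref{LemExact}.(2) yields an exact triangle on $\binom tx:Y\to Z\oplus U$ with third object $\Cone(ts)$. By Lemma \ref{LemExact}.(1), it suffices to show that $V:=\Cone\binom tx$ is in $\Jl$.

Let $(z\;\,a):Z\oplus U\to V$ be the second morphism of a distinguished triangle on $\binom tx$. Complete $(1_Y,(1\;\,0))$ to a morphism from this triangle to a distinguished triangle on $t$. Lemma \ref{LemExact}.(2) yields an exact triangle on $\mat10za\cong1_Z\oplus a$ with third object $\Cone t$. Hence $\Cone a\in\Jl$. Since $U\in\Jl$, we get $V\in\Jl$. This proves the {\it claim}.

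Given $s$ as above and $f:Y'\to Y$, choose a distinguished triangle $X'\xr{s'}Y'\xr{xf}U\to TX'$. Then $s'\in S$, and $fs'$ factors over $s$. The dual statement holds too. A morphism is annihilated by a member of $S$, on either prescribed side, if and only if it factors over an object of $\Jl$. So we have both calculi of fractions in the sense of \cite{GZ67}, and the assertion on objects follows.

The functor $\Hom_{\Cl/\Jl}(W,-)$ on $\Cl$ is a filtered colimit of functors $\Hom_\Cl(W',-)$. So it is exact on distinguished triangles. This gives the assertion on morphisms, and the five lemma in $\Cl/\Jl$.

Axioms (TR\,1) and (TR\,2) are inherited. Consider (TR\,3). By the calculus of fractions, a commutative square in $\Cl/\Jl$ from a morphism $f$ of $\Cl$ to a morphism $f'$ of $\Cl$ is represented by commutative squares $f\leftarrow f''\to f'$ in $\Cl$, the left one having both components in $S$. Complete both to morphisms of distinguished triangles. The left one becomes invertible by the five lemma.
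\end{proof}

\section{Spaces and cones}\label{SecSpaces}

\subsection{Dualities}

We follow \cite{Ba00}. Let $\delta_0,\eps_0\in\{\pm1\}$. A {\it duality} on $\Cl$ is a contravariant additive functor $D_0$ with $D_0T=T^{-1}D_0$, together with an isomorphism $\varpi:1\to D_0D_0$ such that $\varpi_{TX}=T\varpi_X$ and $(D_0\varpi_X)\varpi_{D_0X}=1$. We require $(D_0g,D_0f,\delta_0TD_0h)$ to be distinguished whenever $(f,g,h)$ is. We identify $X$ with $D_0D_0X$ along $\varpi$.

For $n\in\Z$, let $D_n:=T^nD_0$ and $\delta_n:=(-1)^n\delta_0$, and define $\eps_n$ by $\eps_{n+1}=-\delta_n\eps_n$. Then $D_n$ is a duality with sign $\delta_n$. The {\it transpose} of $u:X\to D_nX$ is $u^{\rm t}:=\eps_nD_nu$. We call $u$ {\it $n$-symmetric} if $u^{\rm t}=u$. For an isomorphism $c$ with target $X$, the morphism $(D_nc)uc$ is called {\it congruent} to $u$.

An {\it $n$-space} $P=(P,\ph)$ is an object with an $n$-symmetric isomorphism. Congruences between spaces are called {\it isometries}. We write $\perp$ for the orthogonal sum, and $-P:=(P,-\ph)$.

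A {\it half-unit} is a natural endomorphism $\la$ of $1_\Cl$ such that $\la_{TX}=T\la_X$ and $D_0\la_X=1-\la_{D_0X}$. Write $\bla:=1-\la$. Then $D_n(\la f)=\bla D_nf$. So $\la u+\bla u^{\rm t}$ is symmetric for every $u:X\to D_nX$, and it equals $u$ if $u$ is symmetric.

{\sf Until the end of \S\ref{SecKS}, the category $\Cl$ carries a duality and a half-unit.} We fix an arbitrary $n\in\Z$ and abbreviate
\[
D:=D_{n-1}\;,\quad\eps:=\eps_{n-1}\;,\qquad D':=D_n=TD\;,\quad\eps':=\eps_n\;.
\]
Note that $D'T=D$ and $D'D=T$. If $\Gamma=(f,g,h)$ is distinguished, then so is
\[
\Gamma^\dagger:=\big(DY\xr{\eps Df}DX\xr{\eps'D'h}D'Z\xr{D'g}TDY\big)\;,
\]
for it differs from the distinguished triangle $(Df,\delta_{n-1}D'h,-D'g)$ by an even number of signs.

The {\it hyperbolic} $n$-space $H(G)$ is $G\oplus D'G$, with the form whose nonzero components are $\eps':G\to D'D'G$ and $1:D'G\to D'G$.

\begin{Lemma}\label{LemMet}
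Let $(A\oplus B,\ph)$ be an $n$-space such that the component $A\to D'A$ of $\ph$ is zero and the component $g:A\to D'B$ is invertible. Then it is isometric to $H(A)$. In particular, $P\perp-P\cong H(P)$ for every $n$-space $P$.
\end{Lemma}

\begin{proof}
Let $v:B\to D'B$ be the remaining diagonal component. The substitution $\mat1{-\la g^{-1}v}01$ replaces it by $v-\la v-\bla v=0$. Now identify $B$ with $D'A$. For $P\perp-P$, take the diagonal as $A$ and the second summand as $B$.
\end{proof}

\subsection{Lagrangians in the Freyd category}

Let $(P,\ph)$ be an $n$-space. For a subobject $\iota:\Lambda\to P$ in $\hat\Cl$, let $\Lambda^\perp:=\Ker((D'\iota)\ph)$. This defines an order reversing involution on the subobjects of $P$. We call $\Lambda$ a {\it Lagrangian} if $\Lambda^\perp=\Lambda$. In this case,
\[
0\to\Lambda\xr\iota P\xr{(D'\iota)\ph}D'\Lambda\to0
\]
is exact. Its class $e\in\Ext^1(D'\Lambda,\Lambda)$ is called the {\it class} of the Lagrangian. Dualising the sequence shows that $D'e=\eps'e$.

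\begin{Lemma}\label{LemIso}
For $i=1,2$, let $\Lambda_i$ be a Lagrangian of class $e_i$ in the $n$-space $P_i$. An isomorphism $r:\Lambda_1\to\Lambda_2$ with $r\,e_1\,D'r=e_2$ extends to an isometry $P_1\to P_2$.
\end{Lemma}

\begin{proof}
Identify $\Lambda_1$ with $\Lambda_2$ along $r$. Then the two extensions are equivalent, and we identify them too. So we have forms $\ph_1$, $\ph_2$ on a single object, with a common Lagrangian $\iota$, such that $(D'\iota)(\ph_2-\ph_1)=0$. By transposition, $(\ph_2-\ph_1)\iota=0$.

Hence $x:=\ph_1^{-1}(\ph_2-\ph_1)$ annihilates the Lagrangian and has its image in it. So $x^2=0$. Moreover, $(D'x)\ph_1=\ph_1x$. The automorphism $c:=1+\la x$ satisfies $c\iota=\iota$ and
\[
(D'c)\ph_1c=\ph_1(1+\bla x)(1+\la x)=\ph_1(1+x)=\ph_2\;.\qedhere
\]
\end{proof}

\subsection{Witt groups}

A {\it symmetric triangle} on an $n$-space $(P,\ph)$ is an exact triangle
\[
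DL\xr wL\xr\alpha P\xr\beta D'L
\]
such that $w$ is $(n-1)$-symmetric and $\beta=(D'\alpha)\ph$. Then $\Img\alpha\cong\Coker w$ is a Lagrangian. Since $D'\Coker w=\Ker Tw$, its class is the class of the triangle. If the triangle is distinguished, we call $(P,\ph)$, together with this Lagrangian, a {\it cone} of $w$.

\begin{Lemma}\label{LemCone}
Every $(n-1)$-symmetric morphism $w$ has a cone. It is unique up to an isometry that respects the Lagrangians.
\end{Lemma}

\begin{proof}
Let $\Gamma=(w,\alpha,\beta)$ be distinguished. By (TR\,3), there is a morphism $(1,1,\ph_0):\Gamma\to\Gamma^\dagger$. That is, $\ph_0\alpha=\eps'D'\beta$ and $(D'\alpha)\ph_0=\beta$. Applying $D'$ shows that $\ph_0^{\rm t}$ satisfies these two equations as well. Hence so does $\ph:=\la\ph_0+\bla\ph_0^{\rm t}$. It is invertible by the five lemma. Uniqueness follows from Lemma \ref{LemIso}, since the Lagrangian $\Coker w$ has class $\theta_w$ in every cone.
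\end{proof}

We write $\Cone w$ also for this space. Congruent morphisms have isometric cones. We have $\Cone(w_1\oplus w_2)=\Cone w_1\perp\Cone w_2$ and $\Cone(-w)=-\Cone w$. The cone of the zero morphism $0_G:DG\to G$ is $H(G)$, with Lagrangian $G$.

\begin{Definition}[{\sc Balmer}]
An $n$-space is {\it neutral} if it is isometric to a cone. The {\it Witt group} $W^n(\Cl)$ is the monoid of isometry classes of $n$-spaces modulo the submonoid of neutral ones.
\end{Definition}

It is a group by Lemma \ref{LemMet}. Suppose that $[P]=0$. Then $P\perp M_1\cong M_2$ with $M_1$, $M_2$ neutral. Adding $-M_2$, we obtain
\begin{equation}\label{EqTriv}
P\perp M\cong H(G)\qquad\text{for some neutral space $M$ and some object $G$.}
\end{equation}

\section{Hyperbolic spaces and cancellation}\label{SecHyp}

{\sf In \S\ref{SecHyp} and \S\ref{SecLoc}, we suppose that $\Cl$ is Verdier triangulated or that idempotents split in $\Cl$.}

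\subsection{Gluing a triangle to its dual}\label{SecSymGlue}

Let $\Gamma=(A\xr gB\xr\gamma G\xr\kappa TA)$ be distinguished. A gluing of $\Gamma^\dagger$ onto $\Gamma$ consists of $v:DB\to B$, $\mu:DA\to G$ and $\nu:D'G\to TA$ such that
\[
\gamma v+\eps\mu\,Dg=0\;,\qquad\kappa\mu+\eps'\nu\,D'\kappa=0\;,\qquad(Tg)\nu+(Tv)D'\gamma=0\;.
\]
Applying $D'$ to these equations shows that $(v^{\rm t},D'\nu,D'\mu)$ is a gluing too. We call the gluing {\it symmetric} if $v=v^{\rm t}$ and $\nu=D'\mu$. Any gluing gives rise to the symmetric gluing
\begin{equation}\label{EqSym}
\la\,(v,\mu,\nu)+\bla\,(v^{\rm t},D'\nu,D'\mu)\;.
\end{equation}
This operation does not change $v$ if $v=v^{\rm t}$. It does not change $\mu$ and $\nu$ if $\nu=D'\mu$.

The glued triangle of a symmetric gluing is
\[
A\oplus DB\xr{m\,=\,\mat gv0{\eps Dg}}B\oplus DA\xr{\alpha\,=\,\mat\gamma\mu0{\eps'D'\kappa}}G\oplus D'G\xr{\beta\,=\,\mat\kappa{D'\mu}0{D'\gamma}}TA\oplus D'B\;.
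\]
Its first object is $D(B\oplus DA)$, with the summands listed in reverse order. With this understood, it is a symmetric triangle on $H(G)$. It need not be distinguished.

\begin{Proposition}\label{PropHyp}
Suppose given a symmetric gluing as above. Let $\Lambda:=\Img\alpha\subseteq H(G)$. Let $C:=\Cone m$, with Lagrangian $\Lambda_C$. There exist a summand $Q\in\Cl$ of $C\oplus C$ and an isometry
\[
C\perp H(Q)\;\xr\sim\;H(G)\perp H(C)
\]
that maps $\Lambda_C\oplus Q$ onto $\Lambda\oplus C$.
\end{Proposition}

\begin{proof}
Identify both $\Lambda_C$ and $\Lambda$ with $K:=\Coker m$. Their classes are $\theta:=\theta_m$ and $e=(1+N)\theta$, with $N$ as in Lemma \ref{LemGlue}.(2). If $\Cl$ is Verdier triangulated, we choose $N$ as in Lemma \ref{LemGlue}.(3).

Applying $D'$ to $e-\theta=N\theta$, we get $\eps'(e-\theta)=\eps'\theta\,D'N$. So $\theta\,D'N=N\theta$. Let $r:=1+\la N$. Since $N^2\theta=0$, we obtain
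\[
r\,\theta\,D'r=(1+\la N)(1+\bla N)\,\theta=e\;.
\]

The morphism $r':=1-\la N$ satisfies $r'r=rr'\equiv1$. Let $\iota:K\to C$ be the inclusion. By injectivity, $1-r'r=y\iota$ for some $y$. So $\binom r\iota:K\to K\oplus C$ is a split monomorphism. Extend it to an isomorphism
\[
\tilde r\;:\;K\oplus Q\;\xr\sim\;K\oplus C
\]
in $\hat\Cl$. Since $\binom r\iota$ is invertible modulo $\equiv$, we have $1_Q\equiv0$. So $Q$ is injective. Being a subobject of $C\oplus C$, it is a summand.

{\sf Here we use the hypothesis on $\Cl$.} If idempotents split, then $Q$ is isomorphic to an object of $\Cl$. If $\Cl$ is Verdier triangulated, then $r$ is invertible, whence $Q\cong C$. So in both cases we may take $Q\in\Cl$.

The Lagrangian $K\oplus Q$ of $C\perp H(Q)$ has class $\theta\oplus0$. The Lagrangian $K\oplus C$ of $H(G)\perp H(C)$ has class $e\oplus0$. Since $C$ is injective and $D'C$ is projective, an element of $\Ext^1(D'K\oplus D'C,K\oplus C)$ is determined by its component in $\Ext^1(D'K,K)$. For $\tilde r(\theta\oplus0)D'\tilde r$, this component is $r\,\theta\,D'r=e$. So Lemma \ref{LemIso} extends $\tilde r$ to an isometry.
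\end{proof}

\begin{Lemma}\label{LemAll}
Every Lagrangian $\Lambda$ of $H(G)$ is of the form $\Img\alpha$ for some distinguished triangle $\Gamma$ with third object $G$ and some symmetric gluing of $\Gamma^\dagger$ onto $\Gamma$.
\end{Lemma}

\begin{proof}
Choose $\gamma:B\to G$ in $\Cl$ with image $\Lambda\cap G$. Complete it to a distinguished triangle $\Gamma=(g,\gamma,\kappa)$. Since $\Lambda+G=(\Lambda\cap G)^\perp$, the projection of $\Lambda$ to $D'G$ is $\Ker D'\gamma=\Img D'\kappa$. By projectivity of $DA$, we may lift $\eps'D'\kappa$ to a morphism $\binom\mu{\eps'D'\kappa}:DA\to\Lambda$.

The resulting matrix $\alpha$ has image $\Lambda$. Since $\Lambda\subseteq\Lambda^\perp$, we have $\beta\alpha=0$. So $\mu$ and $\nu:=D'\mu$ satisfy (G2). Complete them to a gluing by Lemma \ref{LemGlue}.(1), and apply (\ref{EqSym}).
\end{proof}

\subsection{Cancellation}

\begin{Lemma}\label{LemCancel}
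Let $w$ and $w_1$ be $(n-1)$-symmetric. Suppose that $\Cone w=\Cone w_1\perp P_2$, and that the Lagrangian of $\Cone w$ contains that of $\Cone w_1$. Then there exist $(n-1)$-symmetric morphisms $h$ and $w_2$ such that $h$ is invertible, $w\oplus h$ is congruent to $w_1\oplus w_2$, and $P_2\cong\Cone w_2$.
\end{Lemma}

\begin{proof}
Let $(w,\alpha,\beta)$ and $(w_1,\alpha_1,\beta_1)$ be the distinguished symmetric triangles, with second objects $L$ and $L_1$. Let $\iota$ and $\pi$ be the inclusion of and the projection onto $\Cone w_1$.

By projectivity, there is $b:L_1\to L$ with $\alpha b=\iota\alpha_1$. By (TR\,3), there is $c:L\to L_1$ such that $(Dc,b,\iota)$ is a morphism of triangles. So $w\,Dc=bw_1$ and $(D'c)\beta_1=\beta\iota$. Applying $D'$ to the last equation gives $\alpha_1c=\pi\alpha$. Hence $\alpha_1cb=\alpha_1$, and so
\[
cb=1-w_1x\qquad\text{for some }x:L_1\to DL_1\;.
\]
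The morphism $w_1xw_1=w_1-c\,w\,Dc$ is symmetric. Therefore $y:=\la x+\bla x^{\rm t}$ satisfies $w_1yw_1=w_1xw_1$.

Let $L':=L_1\oplus DL_1$, and let $b':L_1\to L'$ be the inclusion. Let $h:DL'\to L'$ be the inverse of the symmetric isomorphism $\mat y1\eps0$. So $(Db')h^{-1}b'=y$. Let $c':=w_1(Db')h^{-1}$. Then
\[
h\,Dc'=b'w_1\;,\qquad c'b'=w_1y\;,\qquad\alpha_1c'=0\;.
\]
Let $\tilde w:=w\oplus h$, $\tilde\alpha:=(\alpha\;\,0)$, $\tilde b:=\binom b{b'}$ and $\tilde c:=(c\;\,c')$. Then $\tilde c\tilde b=1+z$, where $z:=w_1(y-x)$. We have $zw_1=0$, hence $z^2=0$. Moreover, $\alpha_1z=0$. So $b_0:=\tilde b(1-z)$ satisfies
\[
\tilde cb_0=1\;,\qquad\tilde w\,D\tilde c=b_0w_1\;,\qquad\tilde\alpha b_0=\iota\alpha_1\;,\qquad\pi\tilde\alpha=\alpha_1\tilde c\;.
\]
Decompose $L\oplus L'\cong L_1\oplus L_2$ so that $b_0$ and $\tilde c$ become the inclusion of and the projection onto $L_1$. The second equation and the symmetry of $\tilde w$ give $\tilde w=w_1\oplus w_2$. The last two equations give $\tilde\alpha=\alpha_1\oplus\alpha_2$.

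So the distinguished symmetric triangle on $\tilde w$ is a direct sum. Its second summand is a distinguished symmetric triangle on $P_2$ with first morphism $w_2$.
\end{proof}

\begin{Corollary}\label{CorNeutral}
An $n$-space $P$ with $[P]=0$ in $W^n(\Cl)$ is neutral.
\end{Corollary}

\begin{proof}
By (\ref{EqTriv}), we may identify $P\perp M=H(G)$, where $M=\Cone w_1$ has Lagrangian $\Lambda_1$. In $H(G)$, we have $\Lambda_1^\perp=P\oplus\Lambda_1$. By the modular law,
\[
\Lambda:=(G\cap\Lambda_1^\perp)+\Lambda_1=(G+\Lambda_1)\cap\Lambda_1^\perp=\Lambda^\perp\;.
\]
So $\Lambda$ is a Lagrangian containing $\Lambda_1$. Lemma \ref{LemAll} and Proposition \ref{PropHyp} give an isometry
\[
\Cone(m\oplus0_Q)\;\cong\;H(G)\perp H(C)\;=\;\Cone(w_1\oplus0_C)\perp P\;.
\]
It maps the Lagrangian of the left hand side onto $\Lambda\oplus C$, which contains $\Lambda_1\oplus C$. By Lemma \ref{LemCancel}, the space $P$ is a cone.
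\end{proof}

\section{The localisation sequence}\label{SecLoc}

Let $\Jl\subseteq\Cl$ be a thick subcategory stable under $D_0$. Let $S$ be as in Lemma \ref{LemQuot}. The duality and the half-unit restrict to $\Jl$ and descend to $\Cl/\Jl$. So \S\ref{SecSpaces} applies to all three categories. The results of \S\ref{SecHyp} will be applied to $\Cl$ only.

\subsection{The connecting homomorphism}

\begin{Lemma}\label{LemLift}\leavevmode
\begin{itemize}
\item[\rm(1)] Every symmetric morphism in $\Cl/\Jl$ is congruent to the image of a symmetric morphism in $\Cl$.
\item[\rm(2)] If $(n-1)$-symmetric morphisms $u_1$, $u_2$ of $\Cl$ become congruent in $\Cl/\Jl$, then there are $s_1,s_2\in S$ such that $(Ds_1)u_1s_1=(Ds_2)u_2s_2$ in $\Cl$.
\item[\rm(3)] Every neutral space in $\Cl/\Jl$ is isometric to the image of a neutral space in $\Cl$.
\end{itemize}
\end{Lemma}

\begin{proof}
Ad (1). Write an $(n-1)$-symmetric morphism as $fs^{-1}$, where $s\in S$. It is congruent to the image of $u:=(Ds)f$. This is also the image of $\la u+\bla u^{\rm t}$.

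Ad (2). Write the congruence as $s_2s_1^{-1}$, where $s_1\in S$. Then $s_2\in S$ by Lemma \ref{LemQuot}, and the equation holds in $\Cl/\Jl$. It holds in $\Cl$ after replacing $s_1$, $s_2$ by $s_1s$, $s_2s$ for a suitable $s\in S$.

Ad (3). Use (1), and the uniqueness of cones in $\Cl/\Jl$.
\end{proof}

\begin{Lemma}\label{LemPull}
Let $u:X\to DX$ be symmetric and in $S$. Let $s:X'\to X$ be in $S$. Then $[\Cone((Ds)us)]=[\Cone u]$ in $W^n(\Jl)$.
\end{Lemma}

\begin{proof}
Choose a distinguished triangle $F\xr kX\xr{(Ds)u}DX'\to TF$. Then $F\in\Jl$. Let $A:=X'\oplus F$ and $t:=(s\;\,k):A\to X$. We have
\[
(Dt)ut=(Ds)us\oplus(Dk)uk\;,
\]
and $\Cone((Dk)uk)$ is neutral in $\Jl$. So it suffices to show that the cone of $(Dt)ut\oplus(-u)$ vanishes in $W^n(\Jl)$.

The substitution $\mat10t1$ of $A\oplus X$ turns this morphism into the morphism $m$ of \S\ref{SecSymGlue}, where
\[
B:=DX\;,\qquad g:=-ut\;,\qquad v:=-u\;.
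\]
Complete $g$ to a distinguished triangle $\Gamma=(g,\gamma,\kappa)$ with third object $G$. We have $\eps Dg=-(Dt)u$, whence
\[
\Ker Dg\;\subseteq\;\Ker((Ds)u)\;=\;\Img k\;\subseteq\;\Img t\;.
\]
Since $\gamma vt=\gamma g=0$, the morphism $\gamma v$ vanishes on $\Ker Dg$. By injectivity of $G$, there is a morphism $\mu$ satisfying (G1). By Lemma \ref{LemGlue}.(1) and (\ref{EqSym}), our $v$ is therefore part of a symmetric gluing.

Proposition \ref{PropHyp} yields $C\perp H(Q)\cong H(G)\perp H(C)$ for $C=\Cone m$. Both $g$ and $m$ become invertible in $\Cl/\Jl$. So $G$ and $C$ are in $\Jl$, and hence so is $Q$. Thus $[C]=0$ in $W^n(\Jl)$.
\end{proof}

Represent an $(n-1)$-space of $\Cl/\Jl$ by a symmetric morphism $u$ of $\Cl$, using Lemma \ref{LemLift}.(1). Then $u\in S$. By Lemmata \ref{LemLift}.(2) and \ref{LemPull}, the class of $\Cone u$ in $W^n(\Jl)$ depends only on the isometry class of the space. It is additive. It vanishes if the space is neutral, for then Lemma \ref{LemLift}.(3) allows us to choose $u$ invertible. So we obtain a homomorphism
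\[
\partial\;:\;W^{n-1}(\Cl/\Jl)\to W^n(\Jl)\;,\qquad[u]\mapsto[\Cone u]\;.
\]

\subsection{Spaces that become hyperbolic}

\begin{Lemma}\label{LemSub}
Let $(P,\ph)$ be an $n$-space in $\Cl$ that becomes isometric to a hyperbolic space in $\Cl/\Jl$. There is an $n$-space $R$ in $\Jl$ such that $P\perp R$ is neutral in $\Cl$.
\end{Lemma}

\begin{proof}
Say $P\cong H(G)$ in $\Cl/\Jl$. By the calculus of fractions, there is $\alpha:L\to P$ in $\Cl$ that becomes isomorphic to the inclusion of $G$ and satisfies $(D'\alpha)\ph\alpha=0$ in $\Cl$. Choose a distinguished triangle
\[
\Delta=\big(X\xr aL\xr\alpha P\xr\beta TX\big)\;.
\]
Let $\sigma:=\eps'\ph^{-1}D'\beta:DX\to P$. By exactness of $\Delta^\dagger$, there is $\eta:L\to DX$ with $\sigma\eta=\alpha$. By (TR\,3), we get a morphism $(\eta',\eta,\ph):\Delta\to\Delta^\dagger$. That is,
\[
\eta a=\eps(Da)\eta'\;,\qquad\sigma\eta=\alpha\;,\qquad(T\eta')\beta=(D'\alpha)\ph\;.
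\]
Dualising these equations shows that $(D\eta,D\eta',\ph)$ is such a morphism too. Adding $\la$ times the former to $\bla$ times the latter, we may assume that $\eta'=D\eta$. Then $w:=\eta a:X\to DX$ is symmetric.

In $\Cl/\Jl$, both $\alpha$ and $\sigma$ are split monomorphisms with image $G$. So $\eta\in S$.

Let $(M,\psi):=\Cone w$, with triangle $\Delta_1=(w,\alpha_1,\beta_1)$. Choose a morphism $(1,\eta,j):\Delta\to\Delta_1$. By Lemma \ref{LemExact}.(2), the sequence
\[
L\xr{\binom\eta\alpha}DX\oplus P\xr{(\alpha_1\;\,-j)}M
\]
is exact. The morphism $(\sigma\;\,{-1}):DX\oplus P\to P$ vanishes on $L$. By injectivity of $P$, there is $\rho:M\to P$ with $\rho\alpha_1=\sigma$ and $\rho j=1$.

Let $j':=\psi^{-1}(D'\rho)\ph$ and $x:=j'-j$. We have $\beta_1j'=(D'\sigma)\ph=\beta=\beta_1j$. So $x$ factors over $\alpha_1$, whence $(D'x)\psi x=0$. Write $\ph_1:=(D'j)\psi j$. Since $(D'j)\psi j'=\ph$, we have $(D'j)\psi x=\ph-\ph_1$. By transposition, $(D'x)\psi j=\ph-\ph_1$ as well. Hence $j'':=j+\la x$ satisfies
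\[
(D'j'')\psi j''=\ph_1+\la(\ph-\ph_1)+\bla(\ph-\ph_1)=\ph\;.
\]
So $j''$ is a split monomorphism, and $M\cong P\perp R$ with $R\cong\Cone j''$ as an object.

It remains to show that $j''\in S$. We calculate in $\Cl/\Jl$. There, $j$ is invertible by the five lemma. The morphisms $(D'\alpha)\ph\rho$ and $(D'\eta)\beta_1$ agree after composition with $j$, so they agree. Applying $D'$ gives $\psi j'\alpha=\psi\alpha_1\eta$. So $(1,\eta,j')$ is a morphism $\Delta\to\Delta_1$ in $\Cl/\Jl$, and hence so is $(1,\eta,j'')$. By the five lemma, $j''$ is invertible in $\Cl/\Jl$.
\end{proof}

\subsection{Exactness}

\begin{Theorem}\label{ThLoc}
Let $\Cl$ be a Puppe triangulated category with duality and with a half-unit. Suppose that $\Cl$ is Verdier triangulated or that idempotents split in $\Cl$. Let $\Jl$ be a thick subcategory stable under the duality. For every $n\in\Z$, the sequence
\[
W^{n-1}(\Cl)\to W^{n-1}(\Cl/\Jl)\xr\partial W^n(\Jl)\to W^n(\Cl)\to W^n(\Cl/\Jl)
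\]
is exact.
\end{Theorem}

\begin{proof}
The composites vanish, since an isomorphism has cone zero, since a cone is neutral in $\Cl$, and since $\Jl$ vanishes in $\Cl/\Jl$.

Ad $W^{n-1}(\Cl/\Jl)$. Suppose that $\partial[u]=0$, where $u\in S$ is symmetric. Adding to $u$ a symmetric morphism of $\Jl$ does not change its image in $\Cl/\Jl$. So by (\ref{EqTriv}), applied in $\Jl$, we may assume that $\Cone u=H(G)$ with $G\in\Jl$.

Let $\Lambda$ be the Lagrangian of this cone. Lemma \ref{LemAll} and Proposition \ref{PropHyp} give an isometry
\[
\Cone(m\oplus0_Q)\;\cong\;\Cone(u\oplus0_C)
\]
that respects the Lagrangians. The entry $g$ of $m$ has cone $G$. So $g$ and $m$ are in $S$, and $C,Q\in\Jl$.

Apply Lemma \ref{LemCancel} with $P_2=0$. It shows that $m\oplus0_Q\oplus h$ is congruent to $u\oplus0_C\oplus w_2$, where both $h$ and $w_2$ are invertible in $\Cl$. In $\Cl/\Jl$, the space $m$ is hyperbolic by Lemma \ref{LemMet}. Hence $[u]=[h]-[w_2]$ lies in the image of $W^{n-1}(\Cl)$.

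Ad $W^n(\Jl)$. Let $P$ be an $n$-space in $\Jl$ that vanishes in $W^n(\Cl)$. By Corollary \ref{CorNeutral}, we have $P\cong\Cone u$ for a symmetric morphism $u$ of $\Cl$. Then $u\in S$ and $[P]=\partial[u]$.

Ad $W^n(\Cl)$. Let $P$ be an $n$-space in $\Cl$ that vanishes in $W^n(\Cl/\Jl)$. By (\ref{EqTriv}), applied in $\Cl/\Jl$, and by Lemma \ref{LemLift}.(3), we may add a neutral space of $\Cl$ and assume that $P$ becomes hyperbolic. By Lemma \ref{LemSub}, we have $[P]=[-R]$ with $R$ in $\Jl$.
\end{proof}

\section{Krull--Schmidt categories}\label{SecKS}

Suppose that every object of $\Cl$ is a finite direct sum of objects with local endomorphism rings. Then idempotents split. Every morphism is isomorphic to the direct sum of an isomorphism and a morphism in the radical of $\Cl$.

\begin{Theorem}\label{ThKS}
The following are equivalent for an $n$-space $(P,\ph)$.
\begin{itemize}\parskip0pt
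\item[\rm(i)] We have $[P]=0$ in $W^n(\Cl)$.
\item[\rm(ii)] The space $P$ is neutral.
\item[\rm(iii)] The space $P$ has a Lagrangian in $\hat\Cl$.
\end{itemize}
So $W^n(\Cl)$ depends only on the additive category $\Cl$, the duality $D_n$ and the sign $\eps_n$.
\end{Theorem}

\begin{proof}
In view of Corollary \ref{CorNeutral}, it remains to deduce (ii) from (iii).

Choose a distinguished triangle $\Delta=(X\xr aL\xr\alpha P\xr{\beta_0}TX)$ such that $\Img\alpha$ is a Lagrangian. Splitting off a trivial summand, we may assume that $a$ is in the radical. Let $\beta:=(D'\alpha)\ph$.

Since $\Ker\beta=\Ker\beta_0$, injectivity gives morphisms $y$ and $y'$ with $y\beta_0=\beta$ and $y'\beta=\beta_0$. By exactness of $\Delta$, the morphism $1-y'y$ factors over $Ta$. By exactness of $\Delta^\dagger$, the morphism $1-yy'$ factors over $TDa$. So both are in the radical, and $y$ is invertible. Hence we may assume that $X=DL$ and $\beta_0=\beta$.

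Now $(a^{\rm t},\alpha,\beta)$ is isomorphic to $\Delta^\dagger$ via $(1,1,\ph)$, and thus distinguished. By (TR\,3), there is $c$ with $a^{\rm t}=ac$ and $(Tc)\beta=\beta$. The latter equation gives $c=1-xa$ for some $x$. Therefore
\[
w:=\la a+\bla a^{\rm t}=a\,(1-\bla xa)\;.
\]
Since $a$ is in the radical, $(1-\bla xa,1,1)$ is an isomorphism from $(w,\alpha,\beta)$ to $\Delta$. So $P$ is a cone of $w$.
\end{proof}

\section{Without a half-unit}

Let $R=\Z/2^a$. Let $\Cl:=\mathrm D^{\mathrm b}(\modl R)$, with the duality $D_0$ given by degreewise application of $\Hom_R(-,R)$. Let $\Jl$ be the thick subcategory of perfect complexes. By {\sc Buchweitz} \cite{Bu21}, the quotient $\Cl/\Jl$ is the stable category of $\modl R$.

The definitions of neutral spaces and of Witt groups make sense without a half-unit. Invertibility of classes is kept, since $P\perp-P$ is a cone of a zero morphism via the diagonal.

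\subsection{Failure of localisation}

\begin{Proposition}\label{PropZ8}
Let $R=\Z/8$ and $\eps_0=-1$. Then $W^0(\Jl)\to W^0(\Cl)\to W^0(\Cl/\Jl)$ is not exact.
\end{Proposition}

\begin{proof}
For $X\in\Cl$, let $\ell(X)\in\Z/2$ be the parity of the total length of its cohomology. A neutral space satisfies $\ell(P)=\ell(L)+\ell(D_0L)=0$. So $\ell$ is defined on $W^0(\Cl)$.

We {\it claim} that $\ell$ vanishes on $W^0(\Jl)$. Let $(P,\ph)$ be a space in $\Jl$. We may assume $P$ to be a minimal complex of free modules. Then $\ph$ is an isomorphism of complexes. With respect to bases and their dual bases, let
\[
\det\ph:=\prod_i(\det\ph^i)^{(-1)^i}\;\in\;R^\times\;.
\]
Homotopic isomorphisms have the same determinant \cite{KM76}. The matrix of $(D_0\ph)^i$ is the transpose of that of $\ph^{-i}$, so $\det D_0\ph=\det\ph$. But $D_0\ph$ is homotopic to $-\ph$. Hence $(-1)^d=1$ in $R$, where $d$ is the total rank of $P$. So $d$ is even, and $\ell(P)=3d=0$. This proves the {\it claim}.

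Now let $P:=\Z/2$, with its unique form $\ph$. Since $\ell(P)=1$, its class does not come from $W^0(\Jl)$. Let $L:=\Z/4$, and let $\alpha:L\to P$ be the projection. Then $\beta:=(D_0\alpha)\ph$ is the inclusion of $\Z/2$ into $D_0L\cong\Z/4$. The short exact sequence
\[
0\to\Z/4\xr{\binom12}\Z/2\oplus\Z/8\xr{(2\;\,-1)}\Z/4\to0
\]
yields a distinguished triangle $(w,\alpha,\beta)$ in $\Cl/\Jl$. There, $D_{-1}L\cong\Z/2$. So the group $\Hom_{\Cl/\Jl}(D_{-1}L,L)$ has at most two elements, and transposition acts on it trivially. Hence $w$ is symmetric, and $P$ is neutral in $\Cl/\Jl$.
\end{proof}

\subsection{An obstruction to other definitions}

\begin{quote}\footnotesize
Next we use that the stable category of $\Z/4$ is $\mathbf F_2$-linear. {\sc Schlichting} exploited the same phenomenon for $\Z/p^2$ in K-theory \cite{Sc02}.
\end{quote}

For an exact category $\El$ with duality, let $W(\El)$ denote its classical Witt group.

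\begin{Proposition}\label{PropZ4}
There are no functors $V^{-1}$, $V^0$ from Verdier triangulated categories with duality to abelian groups that satisfy {\rm(1,\,2,\,3)}.
\begin{itemize}\parskip0pt
\item[\rm(1)] For every thick $\Jl\subseteq\Cl$ stable under the duality, the induced map $V^0(\Jl)\to V^0(\Cl)$ fits into an exact sequence $V^{-1}(\Cl/\Jl)\to V^0(\Jl)\to V^0(\Cl)$.
\item[\rm(2)] We have $V^0(\mathrm D^{\mathrm b}(\El))\cong W(\El)$, naturally in $\El$.
\item[\rm(3)] If $\Cl$ is $\mathbf F_2$-linear, then $2\,V^{-1}(\Cl)=0$.
\end{itemize}
\end{Proposition}

\begin{proof}
Let $R=\Z/4$ and $\eps_0=1$. The form $\langle1\rangle$ on $R$ has the Lagrangian submodule $2R$. So it vanishes in $W(\modl R)$. Since $\Cl/\Jl$ is $\mathbf F_2$-linear, (1,\,2,\,3) would give $2\langle1\rangle=0$ in the Witt group of free $R$-modules.

For a symmetric form $\ph$ on a free module $F$, consider the Gauss sum $\sum_{x\in F}\mathrm i^{\ph(x,x)}\in\mathbf C$. It is multiplicative in orthogonal sums. For a metabolic form, write $F=L\oplus L^*$ and $\ph((l,y),(l,y))=2y(l)+b(y,y)$. Summation over $l$ leaves only the terms with $y\in2L^*$, and for these $b(y,y)=0$. So the sum is a positive integer.

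But for $\langle1\rangle\perp\langle1\rangle$, the sum is $(2+2\mathrm i)^2=8\mathrm i$. Hence $2\langle1\rangle\ne0$.
\end{proof}

\end{document}
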